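\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\sign{\mathop{\rm sign}}
\def\MacP{\mathop{\rm MacP}}
\def\Ll{{\cal L}}
\def\Oo{{\cal O}}
\def\Ss{{\cal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{A}{Theorem A}
\newtheorem*{B}{Theorem B}
\newtheorem*{C}{Theorem C}
\newtheorem*{D}{Theorem D}
\newtheorem*{GL}{Gluing Lemma}
\newtheorem*{CT}{Collapse Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Universality of Combinatorial Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An oriented matroid $M$ of rank $r$ is a finite substitute for the vector space $\R^r$. Its rank $k$ strong map images, ordered by weak maps, form the \emph{combinatorial Grassmannian} $\Gamma(k,M)$, and a realization of $M$ gives a map
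$$\tilde\mu: G(k,\R^r)\to\|\Gamma(k,M)\|.$$
These spaces come from MacPherson's theory of matroid bundles \cite{Mac}, and $\tilde\mu$ was conjectured to be a homotopy equivalence \cite{MZ}. Anderson and Davis \cite{AD} proved that $\tilde\mu$ induces a split surjection on mod 2 cohomology, and they found nonzero homotopy groups at base points in the image of $\tilde\mu$. In this paper we ask what else $\|\Gamma(k,M)\|$ can contain. We show that it can contain any finite complex as a homotopy retract.

The case that has been studied most is $k=r-1$, where $\|\Gamma(k,M)\|$ is double covered by the \emph{extension space} of $M$. Sturmfels and Ziegler \cite{SZ} showed that the extension space is a homotopy sphere if $M$ has rank at most 3 or corank at most 2. Mn\"ev and Richter-Gebert \cite{MR} showed that it can be disconnected for nonrealizable $M$. Liu \cite{Liu2} did the same for realizable $M$, which disproved the conjecture. Recently Gu and Knauer \cite{GK} proved that the mutation graph of uniform oriented matroids can also be disconnected. These counterexamples exhibit an extra connected component. They do not say which homotopy types occur, or what happens in the component that carries the real Grassmannian. We call that component the \emph{main component}.

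\begin{A}
Let $K$ be a finite connected simplicial complex. There are a regular oriented matroid $M$, of some rank $r$ and with $r+6$ elements, and maps
$$\|K\|\xrightarrow{\ j\ }\|\Gamma(r-1,M)\|\xrightarrow{\ \rho\ }\|K\|$$
such that $\rho\circ j$ is homotopic to the identity, the image of $j$ lies in the main component, and $\rho\circ\tilde\mu$ is constant.
\end{A}

Regular oriented matroids are realizable; ours are the cographic oriented matroids of explicit multigraphs on seven vertices. It follows that the kernel of the surjection of Anderson and Davis is as complicated as cohomology can be.

\begin{B}
For $K$ and $M$ as above and any commutative ring $R$, the algebra $H^*(\|K\|;R)$ is a retract of $H^*(\|\Gamma(r-1,M)\|;R)$, and its positive-degree part lies in the kernel of $\tilde\mu^*$.
\end{B}

The homotopy groups studied in \cite{AD} are equally unconstrained.

\begin{C}
Let $M$ range over regular oriented matroids of corank 6, let $r$ be the rank of $M$, and let $p$ be a point in the image of $\tilde\mu$.
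\begin{enumerate}
\item Every finitely presented group is a retract of $\pi_1(\|\Gamma(r-1,M)\|,p)$ for some $M$. In particular, for some $M$ this group has unsolvable word problem.
\item For each $i\geq2$, every finitely generated abelian group is a direct summand of $\pi_i(\|\Gamma(r-1,M)\|,p)$ for some $M$.
\end{enumerate}
\end{C}

The same construction applies to the generalized Baues problem \cite{BKS}, which compares a poset of subdivisions with its sphere of coherent subdivisions.

\begin{D}
Every finite connected simplicial complex is a homotopy retract of each of the following:
\begin{enumerate}
\item the component of the realizable extensions in the extension space of some regular oriented matroid of corank 6;
\item the component of the coherent tilings in the poset of proper zonotopal tilings of some 6-dimensional zonotope;
\item the component of the coherent subdivisions in the poset of proper subdivisions of some convex polytope.
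\end{enumerate}
\end{D}

Theorem A resembles Mn\"ev's universality theorem \cite{Mnev}, but it concerns a different space. Mn\"ev's theorem is about the set of realizations of one oriented matroid, and wildness there need not affect the poset: Dobbins \cite{Dob} proved that the rank 3 MacPhersonian has the homotopy type of the real Grassmannian. We should also be clear about what we do not prove. Our $M$ is never the coordinate oriented matroid, so we obtain nothing about the MacPhersonian itself. In particular we do not decide whether $\|\MacP(k,\infty)\|$ has the homotopy type of $BO(k)$.

Two ingredients of the proof are borrowed. The first is Liu's device \cite{Liu1,Liu2} of perturbing many translates of the braid arrangement by a parity rule, so that no perturbed triangle can be reversed on its own. Liu chose the signs at random, and we use a periodic choice. The second is the fact that a directed cycle in an oriented matroid program stops a sweeping hyperplane. This goes back to Fukuda and Mandel \cite[Ch.~10]{BLSWZ} and underlies \cite{SZ} and \cite{MR}.

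To these we add three things. A \emph{ruler} prevents Liu's triangles from degenerating all at once, so that they become immovable walls. A \emph{clause piece} uses the walls to impose arbitrary Boolean conditions on a set of signs. A \emph{gate} connects the result to the main component through a contractible subset of $\|K\|$. The main technical result is the Collapse Theorem, which says that the walls cannot degenerate unless everything does. The sections are these.
\begin{tabbing}
{1} Preliminaries\\
{2} The graph\\
{3} A family of signatures\\
{4} Pinned cycles: the Collapse Theorem\\
{5} The retraction\\
{6} Some open questions
\end{tabbing}

\section{Preliminaries}

\subsection{Signatures}

Our reference for oriented matroids is \cite{BLSWZ}. Signs are $-1,0,1$. We write $\leq$ for their numerical order and $\preceq$ for the order in which $0\prec1$ and $0\prec-1$. We write $\|P\|$ for the geometric realization of a poset $P$.

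Graphs are connected and loopless and may have parallel edges. Paths and cycles are simple and directed, and we identify them with 1-chains. A cycle of length two is a \textbf{digon}. A \textbf{theta graph} is a union of three internally disjoint paths with the same two ends. We write
$$C=C_1\boxplus C_2$$
if $C=C_1+C_2$ and these are the three cycles of a theta subgraph.

\begin{defn}
A \textbf{signature} of a finite graph $G$ is a function $\omega$ from cycles to signs such that $\omega(-C)=-\omega(C)$ and, whenever $C=C_1\boxplus C_2$, there are real numbers $a_1,a_2$ with $\omega(C_i)=\sign a_i$ and $\omega(C)=\sign(a_1+a_2)$. The nonzero signatures, ordered by $\preceq$ on each cycle, form a poset $\Ll(G)$.
\end{defn}

We will constantly use two consequences of the definition. Suppose $C=C_1\boxplus C_2$.
\begin{itemize}
\item[(T1)] If $\omega(C_1)\geq0$ and $\omega(C_2)\geq0$, then $\omega(C)\geq0$, with equality only if $\omega(C_1)=\omega(C_2)=0$.
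\item[(T2)] If $\omega(C_1)=0$, then $\omega(C)=\omega(C_2)$.
\end{itemize}

A \textbf{gain function} is a real linear function $\gamma$ on 1-chains. It gives the \textbf{linear signature} $C\mapsto\sign\gamma(C)$. A cycle of gain zero is \textbf{balanced}.

Let $M_G$ be the oriented matroid realized by the edge coordinates on $H_1(G;\R)$. It is regular, its rank is $r=\dim H_1(G;\R)$, and its corank is one less than the number of vertices. Its cocircuits are the cycles of $G$.

\begin{prop}\label{dictionary}
The poset of extensions of $M_G$ by an element that is neither a loop nor a coloop is $\Ll(G)$, and $\Gamma(r-1,M_G)=\Ll(G)/{\pm}$. The image of $\tilde\mu$ lies in the subcomplex spanned by the linear signatures and contains each of them.
\end{prop}

\begin{proof}
By a theorem of Las Vergnas \cite[7.1.8]{BLSWZ}, a function on cocircuits defines an extension if and only if it does so on every rank 2 contraction. For $M_G$ these contractions correspond to unions of cycles with first Betti number two. Such a union is either a pair of edge-disjoint cycles, which imposes no condition, or a theta graph, which imposes the condition in the definition.

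The second statement is the standard description of corank one strong map images (see \cite{MZ}). Each is obtained by extending and then contracting the new element, and its two chirotopes record the functions $\pm\omega$.

Finally, a hyperplane of $H_1(G;\R)$ is the kernel of a gain function, and its oriented matroid corresponds to the linear signature of that function. The map $\tilde\mu$ of \cite{AD} is simplicial. It sends each vertex to the oriented matroid of that vertex, and every oriented matroid stratum contains a vertex.
\end{proof}

The nonzero linear signatures are the faces of a central hyperplane arrangement in $\R^r$. For $r\geq2$ they therefore lie in one component of $\Ll(G)$.

\subsection{Constructing signatures}

\begin{lemma}\label{perturb}
Let $\gamma$ be a gain function. Give each unbalanced cycle the sign of its gain. Give the balanced cycles any signs that are odd under reversal and satisfy the condition for theta subgraphs whose cycles are all balanced. The result is a signature.
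\end{lemma}

\begin{proof}
Orient the cycles of a theta subgraph so that their sum is zero. If one is unbalanced, then one has positive gain and another has negative gain, and the sign of the third is irrelevant.
\end{proof}

Now let $G$ be a union of edge-disjoint subgraphs, called \textbf{pieces}, any two of which share exactly the vertices $1$ and $2$. A \textbf{route} is a path from $1$ to $2$; it lies in a single piece. Two routes $p,p'$ in the same piece are \textbf{adjacent} if their union contains exactly one cycle, which is then $p-p'$. Every cycle not contained in a piece is the difference of two routes in different pieces.

Suppose that three routes $p,p',q$ do not all lie in one piece, and that any two of them in the same piece are adjacent. Then
$$p-q=(p-p')\boxplus(p'-q).$$
Every theta subgraph not contained in a piece arises in this way. Indeed it is 2-connected, so it contains a route in each piece that it meets. Its first Betti number is two, so it consists either of three routes in three pieces, or of two adjacent routes and a route in another piece.

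\begin{GL}
Suppose each piece has a signature $\omega$ and each route $p$ has a real \textbf{height} $h(p)$. Suppose that any two adjacent routes $p,p'$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $\omega(p-p')=\sign(h(p)-h(p'))$;
\item[(b)] $h(p)=h(p')$, and no route in another piece has this height.
\end{enumerate}
Then setting $\omega(p-q)=\sign(h(p)-h(q))$ for routes in different pieces gives a signature of $G$.
\end{GL}

\begin{proof}
Take a theta subgraph formed by routes $p,p',q$ as above. If they lie in three pieces, or if $p,p'$ are adjacent and satisfy (a), the three signs are those of the differences of three real numbers. In case (b), $\omega(p-q)=\omega(p'-q)\neq0$, so any value of $\omega(p-p')$ is allowed.
\end{proof}

\subsection{A cubical model}

Fix a finite connected simplicial complex $K$ with vertex set $V$, and a vertex $0\in V$. Let
$$Z=\{z\in[-1,1]^V:\ \max_i z_i=1\text{ and }\{i:z_i>-1\}\in K\}.$$
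Radial projection from $(-1,\dots,-1)$ is a homeomorphism $Z\cong\|K\|$.

The set $Z$ is a union of faces of the cube. The barycenters of these faces form the poset $\Ss=Z\cap\{-1,0,1\}^V$, ordered by $\preceq$, and $\|\Ss\|$ is the barycentric subdivision of $Z$. If $z$ lies in the open simplex of a chain, then $\sign z$ is the largest member of that chain.

The subcomplex $Z_0=\{z\in Z:z_0=1\}$ is star-shaped about the point $z^0$ whose other coordinates are all $-1$. Hence $Z\to Z/Z_0$ is a homotopy equivalence.

A \textbf{clause} is a pair $(I,\varepsilon)$, where either $I$ is a minimal nonface of $K$ and $\varepsilon=1$, or $I=V$ and $\varepsilon=-1$. A point $z$ of the cube lies in $Z$ if and only if
\begin{equation}\label{clauses}
\text{for every clause $(I,\varepsilon)$ there is an $i\in I$ with $\varepsilon z_i=-1$.}
\end{equation}

\section{The graph}

The graph $G$ has four pieces: the lattice piece $A$ on the vertices $1,2,3,4$, the clause piece $S$ on $1,2,5,6$, the ruler $B$ on $1,2,7$, and a single edge $t$ from $1$ to $2$. The pieces $A$ and $B$ depend only on an integer $N\geq5$, which is chosen in Section~\ref{clausepiece}.

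\subsection{The lattice piece}

For $1\leq i<j\leq4$, let $A_\infty$ have one edge from $i$ to $j$ of each integer gain. Let $A$ consist of the edges whose gain has absolute value at most $N$. Write $a_n$ for the edge from $1$ to $2$ of gain $n$.

For $x\in\Z^4$, the \textbf{tetrahedron} $T(x)$ consists of the six edges from $i$ to $j$ of gain $x_j-x_i$. Every connected subgraph whose cycles are all balanced lies in a tetrahedron. The triangles
$$\tau_1=(2\,3\,4),\quad \tau_2=(1\,4\,3),\quad \tau_3=(1\,2\,4),\quad \tau_4=(1\,3\,2)$$
of $T(x)$ sum to zero.

Put $\epsilon_{13}=(-1)^{x_1-x_3}$ and $\epsilon_{24}=(-1)^{x_2-x_4}$. For $ij=14$ or $23$, put $\epsilon_{ij}=1$ if $3$ divides $x_i-x_j$, and $\epsilon_{ij}=-1$ otherwise. Define
$$y_1=-\epsilon_{23}\epsilon_{24},\quad y_2=\epsilon_{13}\epsilon_{14},\quad y_3=\epsilon_{14}\epsilon_{24},\quad y_4=\epsilon_{13}\epsilon_{23}.$$
Each $y_i$ depends only on the triangle $\tau_i$. We call $m_i=y_i\tau_i$ a \textbf{marked triangle}. Since $y_1y_2y_3y_4=-1$, exactly one sign $y_d$ differs from the other three. We call $d$ the \textbf{leading index} of $T(x)$. If $i,j,k$ are the other indices, then
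\begin{equation}\label{leading}
m_d=(m_i\boxplus m_j)\boxplus m_k .
\end{equation}

\begin{lemma}\label{allindices}
For each $d\in\{1,2,3,4\}$, every marked triangle of $A$ lies in a tetrahedron of $A$ with leading index $d$.
\end{lemma}

\begin{proof}
The triangle fixes three coordinates of $x$, which differ by at most $N$. The fourth can then take at least $N+1\geq6$ consecutive values with $T(x)\subseteq A$. As it does so, $y_2y_3=\epsilon_{13}\epsilon_{24}$ alternates, while $y_2y_4=\epsilon_{14}\epsilon_{23}$ is nonconstant of period three. So the pair $(y_2y_3,y_2y_4)$ takes all four values, and these correspond to the four leading indices.
\end{proof}

Let $\lambda_x$ be the linear function on $H_1(T(x);\R)$ with value $3$ on $m_d$ and value $1$ on the other marked triangles. It is nonzero on every cycle. Give each balanced cycle the sign of $\lambda_x$ for a tetrahedron containing it. This is well defined, because marked triangles are always positive and a balanced 4-cycle lies in only one tetrahedron. By Lemma~\ref{perturb} we obtain a signature $\omega_A$ of $A$.

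Set $h(a_n)=n$. For any other route $p$ of $A$ of gain $n$, set
$$h(p)=n+\tfrac13\,\omega_A(p-a_n),$$
where the sign is computed in $A_\infty$. Adjacent routes of different gains satisfy (a) of the Gluing Lemma. Adjacent routes of the same gain $n$ lie in a tetrahedron together with $a_n$. Since $\lambda_x$ is linear, they either satisfy (a) or have the same height $n\pm\frac13$. No route in another piece will have a height in $\Z\pm\frac13$.

\begin{defn}
For $|n|\leq N$, the \textbf{walls} at heights $n\pm\frac13$ are the sets of two-edge routes of $A$ of those heights. Their members are \textbf{wall routes}.
\end{defn}

\begin{lemma}\label{walls}
Let $T(x)\subseteq A$ contain $a_n$ and have leading index $d$. Let $p$ and $q$ be its two-edge routes through $3$ and $4$ respectively.
\begin{enumerate}
\item If $d\in\{1,2\}$, then $p$ and $q$ lie on different walls, and the higher minus the lower is $m_3\boxplus m_4$. In particular every wall is nonempty.
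\item If $d\in\{3,4\}$, then $p$ and $q$ lie on the same wall, and $q-p=\pm(m_1\boxplus m_2)$.
\item For every wall route $w$ there are routes $w',w''$ on the same wall such that each of $w-w'$ and $w''-w$ is the $\boxplus$-sum of two marked triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p-a_n=\tau_4$, $a_n-q=\tau_3$ and $q-p=\tau_1+\tau_2$. Thus $h(p)=n+y_4/3$ and $h(q)=n-y_3/3$.

If $d\in\{1,2\}$, then $y_3=y_4$, which gives (1); the walls are nonempty by Lemma~\ref{allindices}. If $d\in\{3,4\}$, then $y_3=-y_4$ and $y_1=y_2$. Hence $q-p=y_1(m_1+m_2)$, which gives (2).

For (3), apply Lemma~\ref{allindices} to the triangle $w-a_n$, once with $d=3$ and once with $d=4$. One of $y_3,y_4$ is fixed by $w$, so $y_1$ has opposite signs in the two cases.
\end{proof}

\subsection{The ruler}

The piece $B$ has two edges $b,b'$ from $1$ to $7$, of gains $-\frac15$ and $\frac15$. It also has an edge $c_\nu$ from $7$ to $2$ of gain $\nu$ for each $\nu\in\frac12\Z$ with $|\nu|\leq N+\frac12$. Give $B$ its linear signature, and let the height of a route be its gain. Then (a) of the Gluing Lemma holds.

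The routes $b+c_\nu$ and $b'+c_\nu$ always differ by the same digon $b'-b$. If $\nu$ is an integer, both lie between the walls at heights $\nu\pm\frac13$. If $\nu$ is not an integer, the walls at heights $\nu\pm\frac16$ lie between them, and every wall is enclosed by such a pair.

\subsection{The clause piece}\label{clausepiece}

We first build a directed graph, the \textbf{diagram}, whose vertices and edges we call \textbf{nodes} and \textbf{arcs}. Each node has type $5$ or $6$, and every arc joins nodes of different types. A \textbf{ring} is a directed 4-cycle of arcs.

Each node $x$ will have a \textbf{front edge} $\pi_x$ in $S$, running from $1$ to the vertex given by its type. For each $i\in V$ there are two shared front edges, $\alpha_i$ of type $5$ and $\beta_i$ of type $6$. A \textbf{variable arc} for $(i,1)$ runs from a node with front edge $\alpha_i$ to a node with front edge $\beta_i$. A variable arc for $(i,-1)$ runs the other way. Every node not on a variable arc has a front edge of its own. The diagram has the following components.
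\begin{itemize}
\item For each clause $(I,\varepsilon)$, there is a path $x_0\to x_1\to\dots\to x_m$ with $m=4|I|-1$. The arcs $x_{4k+1}\to x_{4k+2}$ are variable arcs, one for each pair $(i,\varepsilon)$ with $i\in I$. A \textbf{first ring} is attached at $x_0$ and a \textbf{last ring} at $x_m$, each with three new nodes.
\item There is one more ring, the \textbf{gate}. One of its arcs is a variable arc for $(0,-1)$.
\end{itemize}
There are no other variable arcs. Within one component, distinct nodes have distinct front edges.

Choose real numbers $\gamma(\pi)$ for the front edges $\pi$, and $\ell_c$ for the components $c$, all linearly independent over $\mathbb Q$. The piece $S$ consists of:
\begin{itemize}
\item the front edges $\pi$, with gains $\gamma(\pi)$;
\item for each node $x$ in a component $c$, a \textbf{back edge} $\sigma_x$ from the vertex of its type to $2$, with gain $\ell_c-\gamma(\pi_x)$;
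\item for each pair $\{\pi,\pi'\}$ of front edges that belong to the two ends of some arc, one \textbf{link} between $5$ and $6$, with the gain that balances the triangle it forms with $\pi$ and $\pi'$.
\end{itemize}

The \textbf{principal route} of a node $x$ is $R_x=\pi_x+\sigma_x$. Its gain is $\ell_c$. For an arc $x\to y$, let $e$ be the corresponding link, directed from the type of $x$ to the type of $y$, and put
$$F_{xy}=\pi_y-\pi_x-e,\qquad H_{xy}=e+\sigma_y-\sigma_x .$$
These are balanced triangles, and
\begin{equation}\label{arc}
R_y-R_x=F_{xy}\boxplus H_{xy}.
\end{equation}
Let $X_i$ be the balanced triangle that contains $\beta_i$ and $-\alpha_i$. On a variable arc for $(i,\varepsilon)$ we have $F_{xy}=\varepsilon X_i$. We call all the other triangles $F_{xy}$, and all the triangles $H_{xy}$, \textbf{fixed}.

\begin{lemma}\label{balanced}
Up to sign, the balanced cycles of $S$ are the $X_i$, the fixed triangles, and the 4-cycles $R_y-R_x$ with $x,y$ of different types in one component. The only theta subgraphs whose cycles are all balanced are those in \eqref{arc}.
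\end{lemma}

\begin{proof}
We use linear independence throughout. No digon is balanced. A triangle through $1$ is balanced only if its link is the link of its two front edges. A 4-cycle is balanced only if it is a difference of principal routes from one component.

A triangle through $2$, with back edges $\sigma_x$ and $\sigma_y$, is balanced only if $x$ and $y$ lie in one component and its link is the link of $\{\pi_x,\pi_y\}$. Then $x$ and $y$ are joined by an arc, because each link either joins some $\alpha_i$ to $\beta_i$ or involves a front edge that belongs to a single node.

Finally, a theta subgraph of $S$ without a digon consists of a 4-cycle and a link.
\end{proof}

Write $\ell_*$ for the number $\ell_c$ belonging to the gate. We make two further requirements. First, the four front edges of the gate have larger gains than all other front edges. Second, $\ell_*$ exceeds the gain of every route that does not end with a back edge of the gate.

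Call a route of $S$ \textbf{inner} if its gain is less than $\ell_*$. By the two requirements, the following routes are inner: every route whose back edge is not from the gate, and every two-edge route whose front edge is not from the gate. Because of the rings in the clause components, there are at least two nodes of each type whose front edges are their own and which are not in the gate.

Now take $N\geq5$ larger than the number of routes of $S$. Choose a strictly increasing map $\iota$ from the set of gains of these routes to $\Z$, so that inner routes have $|\iota|<N$ and $\iota(\ell_*)=3N+3$. Set
$$h(t)=3N+2 .$$
This is larger than every height in $A$ and $B$. The graph $G$ is now complete. It has seven vertices, so $M_G$ has corank 6.

\section{A family of signatures}

\subsection{The signatures $\omega_z$}

Fix $z\in Z$. We first define a real function $f$ on the nodes. On the gate, $f=0$. In the component of a clause $(I,\varepsilon)$, let $f$ be constant on each ring and put $f(x_0)=1$. For each arc $x\to y$ of the path, put
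$$f(y)-f(x)=\phi_{xy}+1 .$$
Here $\phi_{xy}=1$ if the arc is not variable. On the variable arc for $(i,\varepsilon)$,
$$\phi_{xy}=\begin{cases}\varepsilon z_i&\text{if }\varepsilon z_i\geq0,\\ (2m+2)\,\varepsilon z_i&\text{if }\varepsilon z_i\leq0.\end{cases}$$
Each increment of $f$ is at most $2$, and by \eqref{clauses} one of them equals $1-(2m+2)$. Hence $f(x_m)\leq-1$.

Give the balanced cycles of $S$ the following signs.
\begin{itemize}
\item $X_i$ has the sign of $z_i$, and the fixed triangles are positive.
\item $R_y-R_x$ is positive if $x\to y$ is an arc of a ring.
\item Every other balanced 4-cycle $R_y-R_x$ has the sign of $f(y)-f(x)$.
\end{itemize}
The condition for the theta subgraphs \eqref{arc} holds. On an arc of a path, the three signs are those of $\phi_{xy}+1$, $\phi_{xy}$ and $1$. On an arc of a ring, both $H_{xy}$ and $R_y-R_x$ are positive, so the sign of $F_{xy}$ is irrelevant. Lemmas \ref{perturb} and \ref{balanced} now give a signature of $S$.

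The height of a route $q$ of $S$ is
$$h(q)=\iota(\gamma(q))+o(q),$$
with an offset $o(q)$ that we now define. Let $\delta>0$ be small. Put $o(R_x)=\delta f(x)$, and put $o(q)=0$ for all other two-edge routes.

A three-edge route $q$ is adjacent to at most two routes of the same gain. These are two-edge routes: one may differ from $q$ by a triangle through $1$, and one by a triangle through $2$. There are three cases.
\begin{enumerate}
\item \emph{Both exist.} Then $q=R_x+H_{xy}$ or $q=R_x+F_{xy}$ for some arc $x\to y$. On an arc of a path, these two routes get the offsets $\delta(f(x)+1)$ and $\delta(f(x)+\phi_{xy})$ respectively. On an arc of a ring, both get the offset $\delta f(x)$.
\item \emph{Exactly one exists.} Call it $p$. If $q-p$ is plus or minus a fixed triangle, put $o(q)=\pm\frac25$ accordingly. If $q-p=\pm X_i$, put $o(q)=\pm\delta z_i$. In the latter case $o(p)=0$, since if $p$ were principal we would be in case 1.
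\item \emph{Neither exists.} Put $o(q)=0$.
\end{enumerate}
Take $\delta<\frac1{100}$ so small that, for all $z\in Z$, every offset other than $\pm\frac25$ has absolute value less than $\frac1{10}$.

\begin{prop}\label{family}
These signatures and heights on $A$, $B$, $S$ and $t$ satisfy the hypothesis of the Gluing Lemma. They therefore define a signature $\omega_z$ of $G$. For each cycle $C$, the value $\omega_z(C)$ is the sign of a continuous piecewise linear function of $z$.
\end{prop}

\begin{proof}
No route outside $A$ has a height in $\Z\pm\frac13$, so the hypothesis holds for $A$. We have already checked it for $B$.

In $S$, adjacent routes of different gains satisfy (a), because $|o|<\frac12$. By construction, adjacent routes of the same gain also satisfy (a), unless they differ by a cycle in \eqref{arc} for an arc of a ring. In that case they have the same height. For a first or last ring, this height is within $\frac1{10}$ of an integer and is not an integer. For the gate it is $3N+3$. No route of another piece has such a height, so (b) holds.

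The last statement follows because $f$ and $h$ are continuous and piecewise linear in $z$.
\end{proof}

Whether a given route lies above or below a given wall does not depend on $z$. The walls also separate routes that differ by a fixed triangle.

\begin{lemma}\label{straddle}
Every fixed triangle can be written as $(q'-w)\boxplus(w-q)$, where $q,q'$ are routes of $S$, $w$ is a wall route, and $h(q)<h(w)<h(q')$.
\end{lemma}

\begin{proof}
For a fixed triangle $F_{xy}$, choose a node $v$ outside the gate, of the same type as $y$, with $\pi_v\neq\pi_y$. Put $q'=\pi_y+\sigma_v$ and $q=q'-F_{xy}$. Then $q'$ is not principal and $q$ falls under case 2, so $o(q')=0$ and $o(q)=-\frac25$.

For a triangle $H_{xy}$, choose a front edge $\pi\neq\pi_x$ of the same type as $x$ that is not from the gate. Put $q=\pi+\sigma_x$ and $q'=q+H_{xy}$. Then $o(q)=0$ and $o(q')=\frac25$.

In both cases the routes are inner and $\frac25>\frac13$, so a wall lies between them.
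\end{proof}

\subsection{Opening the gate}

\begin{lemma}\label{gate}
The signature $\omega_{z^0}$ lies in the component of $\Ll(G)$ that contains the linear signatures.
\end{lemma}

\begin{proof}
Let $x\to y$ be the variable arc of the gate. At $z^0$ the triangle $F_{xy}=-X_0$ is negative and $H_{xy}$ is positive. So we may change the sign of the single cycle $R_y-R_x$ from $1$ to $0$ and then to $-1$. Lemma~\ref{perturb} and case (b) of the Gluing Lemma apply at each step, so this is a path in $\Ll(G)$.

Now redefine $f$ and the offsets on the gate by the rules used for paths. Take $f(y)=0$, take $\phi=1$ on the three arcs that are not variable, and take $\phi=-7$ on the variable arc. The increments of $f$ around the gate are then $2,2,2,-6$, and they sum to zero. The signature does not change, but now all adjacent routes higher than $t$ satisfy (a).

We may therefore increase $h(t)$ continuously until $t$ is the highest route. The Gluing Lemma gives a finite sequence of signatures in which consecutive terms are comparable. The last one is positive on every cycle $t-q$. It therefore lies above the linear signature whose gain is $1$ on $t$ and $0$ on all other edges.
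\end{proof}

\section{Pinned cycles: the Collapse Theorem}

\begin{defn}
The following cycles of $G$ are \textbf{pinned}.
\begin{itemize}
\item[(P1)] The marked triangles of $A$.
\item[(P2)] For each wall route $w$ and each route $q$ outside $A$, the higher of $w$ and $q$ minus the lower.
\item[(P3)] For each clause component $c$, with $n=\iota(\ell_c)$: the cycles $R_x-a_n$ for $x$ in the first ring, and the cycles $a_n-R_x$ for $x$ in the last ring.
\end{itemize}
The \textbf{gate cycles} are the four cycles $R_x-t$ with $x$ in the gate.
\end{defn}

Every $\omega_z$ is positive on all pinned cycles and all gate cycles. By Lemma~\ref{straddle}, every fixed triangle is the $\boxplus$-sum of two cycles of type (P2).

\begin{CT}
Let $\omega$ be a signature of $G$ that is nonnegative on all pinned cycles and all gate cycles. If $\omega$ is zero on some pinned cycle, then $\omega=0$.
\end{CT}

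\begin{proof}
Say that a cycle \emph{vanishes} if $\omega$ is zero on it. By (T1) and \eqref{leading}, if the marked triangle $m_d$ of a tetrahedron with leading index $d$ vanishes, then all four of its marked triangles vanish.

\medskip\noindent\emph{Step 1: some marked triangle vanishes.}
Suppose a cycle $R_y-a_n$ of type (P3) vanishes. Let $x\to y$ be the arc of the first ring that ends at $y$. Then
$$R_y-a_n=(F_{xy}\boxplus H_{xy})\boxplus(R_x-a_n),$$
and both triangles are fixed. By (T1) and Lemma~\ref{straddle}, a cycle of type (P2) vanishes. For a node of the last ring, argue in the same way with the ring arc that leaves it.

Now suppose a cycle $w-q$ or $q-w$ of type (P2) vanishes. With $w',w''$ as in Lemma~\ref{walls}(3), we have respectively
$$w-q=(w-w')\boxplus(w'-q)\qquad\text{or}\qquad q-w=(q-w'')\boxplus(w''-w).$$
In each case one summand is of type (P2), and the other is the sum of two marked triangles. By (T1) those triangles vanish.

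\medskip\noindent\emph{Step 2: the digon $b'-b$ vanishes.}
By Lemma~\ref{allindices}, our vanishing marked triangle is the triangle $m_d$ of some tetrahedron with leading index $d$. So a marked triangle on the vertices $2,3,4$ vanishes. Applying the lemma again, we find a tetrahedron with leading index $1$ whose marked triangles all vanish.

By Lemma~\ref{walls}(1), its two-edge routes $w^\pm$ have heights $n\pm\frac13$ for some $n$, and $w^+-w^-$ vanishes. For $q=b+c_n$ and for $q=b'+c_n$,
$$w^+-w^-=(w^+-q)\boxplus(q-w^-)$$
is a sum of pinned cycles, so $q-w^-$ vanishes. By (T2), $b'-b$ vanishes.

\medskip\noindent\emph{Step 3: all marked triangles vanish.}
Let $w$ be any wall route. Let $\nu$ be the half-odd integer nearest to $h(w)$. Then
$$b'-b=(b'+c_\nu-w)\boxplus(w-b-c_\nu)$$
is a sum of pinned cycles. Hence
\begin{equation}\label{tied}
\omega(b'+c_\nu-w)=\omega(b+c_\nu-w)=0 .
\end{equation}
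By (T2), the difference of any two adjacent routes on the same wall vanishes.

Each marked triangle on the vertices $1,3,4$ lies in a tetrahedron with leading index $4$. By Lemma~\ref{walls}(2) and (T1), it vanishes. Every marked triangle lies in a tetrahedron with leading index $2$, and so it vanishes too.

\medskip\noindent\emph{Step 4: all cycles of $A$ vanish.}
Let $-N\leq n<N$ and $q=b+c_{n+1/2}$. Choose wall routes $w$ and $w'$ of heights $n+\frac13$ and $n+\frac23$. The triangles $w-a_n$ and $w'-a_{n+1}$ vanish by Step 3. The cycles $w-q$ and $w'-q$ vanish by \eqref{tied}. By (T2), $a_n-q$ and $a_{n+1}-q$ vanish, and hence so does the digon $a_{n+1}-a_n$.

Write $e_{ij}^n$ for the edge of gain $n$ directed from $i$ to $j$. For distinct $i,j,k$, the balanced triangles
$$e_{ij}^n+e_{jk}^{-n}+e_{ki}^0\qquad\text{and}\qquad e_{ij}^{n+1}+e_{jk}^{-n-1}+e_{ki}^0$$
both vanish. So if $e_{ij}^{n+1}-e_{ij}^n$ vanishes, two uses of (T2) show that $e_{jk}^{-n}-e_{jk}^{-n-1}$ vanishes. Starting from the pair $\{1,2\}$, we conclude that all digons of edges with consecutive gains vanish. Hence all digons of $A$ vanish.

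By (T2) we may now replace an edge of a cycle by a parallel edge without changing its sign. So every other cycle of $A$ has the sign of a cycle of $T(0)$, and these all vanish.

\medskip\noindent\emph{Step 5: all cycles of $G$ vanish.}
Every route of $A$ other than $a_0$ is adjacent to $a_0$. By Step 4 and (T2), for each route $q$ outside $A$, the sign $\omega(q-p)$ is therefore the same for all routes $p$ of $A$. Call this sign $\theta(q)$.

If $q$ lies above one wall and below another, then (P2) gives $\theta(q)\geq0$ and $\theta(q)\leq0$, so $\theta(q)=0$. This covers the inner routes of $S$ and all but two routes of $B$. Those two are covered by \eqref{tied}.

Any remaining route $q$ of $S$ ends with a back edge $\sigma_x$ of the gate. Choose a parallel back edge $\sigma_v$ and a front edge $\pi$ of the same type, neither of them from the gate. The digon $\sigma_x-\sigma_v$ is the difference of the inner routes $\pi+\sigma_x$ and $\pi+\sigma_v$, so it vanishes. Replacing $\sigma_x$ by $\sigma_v$ turns $q$ into an inner route. Hence $\theta(q)=0$.

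Finally, $\theta(t)\geq0$ by (P2). For $x$ in the gate we have $\theta(R_x)=0$, so $\theta(t)=\omega(t-R_x)\leq0$. Thus $\theta$ is identically zero.

Every cycle not yet shown to vanish is the difference of two routes outside $A$ that are adjacent or lie in different pieces. It forms a theta subgraph with $a_0$, so it vanishes by (T2).
\end{proof}

\section{The retraction}

Let $\Oo\subset\Ll(G)$ be the set of signatures that are positive on all pinned cycles and all gate cycles. It is closed upward and is disjoint from $-\Oo$. By Lemma~\ref{straddle}, its members are positive on all fixed triangles. For $\omega\in\Oo$ put
$$s(\omega)=(\omega(X_i))_{i\in V},$$
and let $\Oo'=\{\omega\in\Oo:\omega(X_0)\neq1\}$.

\begin{lemma}\label{three}
\begin{enumerate}
\item $s$ is a poset map from $\Oo$ to $\Ss$.
\item Every chain of $\Ll(G)$ that meets $\Oo'$ is contained in $\Oo$.
\item No linear signature lies in $\Oo$.
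\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $s(\omega)$ violates \eqref{clauses} for the clause $(I,\varepsilon)$ with component $c$. Then $\omega(F_{xy})\geq0$ on every arc of the path of $c$, so $\omega(R_y-R_x)=1$ by \eqref{arc}. Put $n=\iota(\ell_c)$. The cycle $R_{x_0}-a_n$ is pinned, and
$$R_{x_k}-a_n=(R_{x_k}-R_{x_{k-1}})\boxplus(R_{x_{k-1}}-a_n).$$
By induction, $\omega(R_{x_m}-a_n)=1$. This is impossible, because $a_n-R_{x_m}$ is pinned.

(2) Since $\Oo$ is closed upward, it suffices to treat a nonzero signature $\omega'\preceq\omega$ with $\omega\in\Oo'$. By the Collapse Theorem, $\omega'$ is positive on all pinned cycles, and hence on all fixed triangles. Also $\omega'(-X_0)\geq0$. So $\omega'(R_y-R_x)=1$ for each arc $x\to y$ of the gate. The relation
$$R_y-t=(R_y-R_x)\boxplus(R_x-t)$$
now shows that $\omega'$ is positive on every gate cycle.

(3) Suppose a gain function were positive on all marked triangles. By Lemma~\ref{allindices} and \eqref{leading}, a marked triangle of least gain would be the sum of three others.
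\end{proof}

\begin{proof}[Proof of Theorem A]
Take $M=M_G$. Let $Y\subset\|\Ll(G)\|$ be the subcomplex of chains that avoid $\Oo'\cup-\Oo'$. By Lemma~\ref{three}(2),
$$\|\Ll(G)\|=\|\Oo\|\cup\|{-\Oo}\|\cup Y .$$
The map $\|s\|:\|\Oo\|\to\|\Ss\|=Z$ sends $\|\Oo\|\cap Y$ into $Z_0$. We may therefore define a continuous map
$$\rho:\|\Ll(G)\|\to Z/Z_0$$
by using $\|s\|$ on $\|\Oo\|$, by setting $\rho(-\xi)=\rho(\xi)$ for $\xi\in\|\Oo\|$, and by sending $Y$ to the base point. This map is invariant under $\pm$, so it descends to $\|\Gamma(r-1,M)\|$ by Proposition~\ref{dictionary}. By Lemma~\ref{three}(3), the linear signatures span a subcomplex of $Y$. Hence $\rho\circ\tilde\mu$ is constant.

By Proposition~\ref{family}, the triangulation $\|\Ss\|$ of $Z$ has a subdivision such that $\omega_z$ is constant on each open simplex. A continuous function that is nonzero on a face keeps its sign on nearby points. So $z\mapsto\omega_z$ is order preserving on the face poset of this subdivision. Its realization is a map
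$$j:Z\to\|\Oo\|\subset\|\Ll(G)\|.$$

We have $s(\omega_z)=\sign z$, and this is a vertex of the smallest simplex of $\|\Ss\|$ containing $z$. So $z$ and $\|s\|(j(z))$ always lie in a common simplex of $\|\Ss\|$, and $\|s\|\circ j$ is homotopic to the identity. It follows that $\rho\circ j$ is homotopic to the homotopy equivalence $Z\to Z/Z_0$. Composing $\rho$ with a homotopy inverse, and identifying $Z$ with $\|K\|$, gives a retraction.

Since $Z$ is connected, Lemma~\ref{gate} shows that the image of $j$ lies in the component of the linear signatures. Its image in $\|\Gamma(r-1,M)\|$ therefore lies in the main component.
\end{proof}

\begin{proof}[Proofs of Theorems B, C and D]
For Theorem B, note that $j^*\rho^*$ is the identity and that $\tilde\mu^*\rho^*$ is zero in positive degrees.

For Theorem C, take $K$ to be a presentation complex of the given group, or a Moore space of the given abelian group. The image of $j$ is in the same component as $p$, so $\pi_i\|K\|$ is a retract of $\pi_i(\|\Gamma(r-1,M)\|,p)$. Finitely presented groups with unsolvable word problem exist by the theorem of Novikov and Boone.

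The proof of Theorem A gave a retraction of $\|\Ll(G)\|$ itself, which is part (1) of Theorem D. For part (2), project the cube with one coordinate for each edge of $G$ onto the graphical zonotope of $G$, which has dimension 6. By the Bohne--Dress theorem \cite{RZ}, the proper tilings induced by this projection form the poset opposite to $\Ll(G)$, and the coherent tilings correspond to the linear signatures. By \cite{HRS}, this poset of tilings is isomorphic to the poset of proper subdivisions of the associated Lawrence polytope, and the isomorphism preserves coherence. This gives part (3).
\end{proof}

\section{Some open questions}

\begin{enumerate}
\item Does Theorem A hold in corank 3?

\noindent\emph{Discussion: By \cite{SZ} this would be best possible. A wall stops a route only if the two form cycles together, which is why the clause piece uses different vertices from the lattice piece.}

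\item Is every finite connected complex homotopy equivalent to a component of some combinatorial Grassmannian?

\noindent\emph{Discussion: The fibers of $s$ record the signs of the cycles that we have not pinned. We do not know whether they are contractible.}

\item Does every finite abelian group occur as a summand in the integral homology of some $\MacP(k,n)$?

\item Is $\tilde\mu:G(k,\R^\infty)\to\|\MacP(k,\infty)\|$ a homotopy equivalence for $k\geq4$?

\noindent\emph{Discussion: This is the question of exotic characteristic classes raised in \cite{AD}. Our argument keeps the oriented matroid $M_G$ fixed. In $\MacP(k,\infty)$ it could move, and new elements could be added.}
\end{enumerate}

\begin{thebibliography}{BLSWZ99}

\bibitem[AD02]{AD} L.~Anderson and J.~F. Davis. Mod 2 cohomology of combinatorial Grassmannians. \emph{Selecta Math. (N.S.)}, 8:161--200, 2002. arXiv:math/9911158.

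\bibitem[BKS94]{BKS} L.~J. Billera, M.~M. Kapranov, and B.~Sturmfels. Cellular strings on polytopes. \emph{Proc. Amer. Math. Soc.}, 122:549--555, 1994.

\bibitem[BLSWZ99]{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler. \emph{Oriented Matroids}. Second edition, Cambridge University Press, 1999.

\bibitem[Dob25]{Dob} M.~G. Dobbins. Homotopy equivalence of Grassmannians and MacPhersonians in rank 3. arXiv:2504.01180.

\bibitem[GK26]{GK} Q.~Gu and K.~Knauer. Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil--Las Vergnas fail. arXiv:2609.15850.

\bibitem[HRS00]{HRS} B.~Huber, J.~Rambau, and F.~Santos. The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings. \emph{J. Eur. Math. Soc.}, 2:179--198, 2000.

\bibitem[Liu18]{Liu1} G.~Liu. A zonotope and a product of two simplices with disconnected flip graphs. \emph{Discrete Comput. Geom.}, 59:810--842, 2018.

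\bibitem[Liu20]{Liu2} G.~Liu. A counterexample to the extension space conjecture for realizable oriented matroids. \emph{J. London Math. Soc.}, 101:175--193, 2020. arXiv:1606.05033.

\bibitem[Mac93]{Mac} R.~D. MacPherson. Combinatorial differential manifolds. In \emph{Topological Methods in Modern Mathematics}, pages 203--221. Publish or Perish, 1993.

\bibitem[Mn\"e88]{Mnev} N.~E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, pages 527--543. Springer, 1988.

\bibitem[MRG93]{MR} N.~E. Mn\"ev and J.~Richter-Gebert. Two constructions of oriented matroids with disconnected extension space. \emph{Discrete Comput. Geom.}, 10:271--286, 1993.

\bibitem[MZ93]{MZ} N.~E. Mn\"ev and G.~M. Ziegler. Combinatorial models for the finite-dimensional Grassmannians. \emph{Discrete Comput. Geom.}, 10:241--250, 1993.

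\bibitem[RGZ94]{RZ} J.~Richter-Gebert and G.~M. Ziegler. Zonotopal tilings and the Bohne--Dress theorem. In \emph{Jerusalem Combinatorics '93}, Contemp. Math. 178, pages 211--232. Amer. Math. Soc., 1994.

\bibitem[SZ93]{SZ} B.~Sturmfels and G.~M. Ziegler. Extension spaces of oriented matroids. \emph{Discrete Comput. Geom.}, 10:23--45, 1993.

\end{thebibliography}

\end{document}
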